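\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cL{{\cal L}}
\def\cF{{\cal F}}
\def\Var{{\rm Var}}
\def\Re{{\rm Re}\,}
\def\eps{\varepsilon}
\def\tod{\stackrel{d}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent\textbf{#1:}\ }{\hfill$\Box$\par\smallskip}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Necessary and Sufficient Conditions in Central Limit Theorems for Supercritical Branching Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize when a functional of a supercritical branching Markov process satisfies a spatial central limit theorem. For local branching and the usual normalization, this happens if and only if the normalized variance stays bounded. Only qualitative hypotheses for the law of large numbers are used: there is no spectral gap, compactness, symmetry or second moment assumption. Non-local branching and the critical case are also treated. For the symmetric processes of Ren, Song and Zhang, with $1+\eps$ offspring moments in place of two, we allow general normalizations. We show that the functional has the same limit theory as an explicit L\'evy process. This gives necessary and sufficient conditions for both Gaussian and stable limits.
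\end{abstract}

\section{Introduction}

Central limit theorems for supercritical branching processes with finitely many types go back to \cite{KS,At}; see also \cite{AH}. Following the work \cite{AM} on branching OU processes, Ren, Song and Zhang \cite{RSZ} proved such theorems for symmetric motions with spatially dependent branching. They assumed a Hilbert--Schmidt semigroup, a square integrable diagonal of the heat kernel, bounded second offspring moments, and test functions in $L^2\cap L^4$. They removed the symmetry in \cite{RSZ2}.

More recent work allows non-local branching. Cloez and Zalduendo \cite{CZ} treat the small and critical cases, with rates in the former, under fourth moments and exponential convergence of the mean semigroup. Dean and Horton \cite{DH} prove functional theorems under a finite dimensional spectral expansion. See \cite{Y} for superprocesses and \cite{IKM,KKM} for Crump--Mode--Jagers processes. These results give sufficient conditions and use quantitative information on the mean. For infinite variance, stable limits are known for Galton--Watson processes \cite{He}, and for OU motion with spatially constant branching \cite{MM,RSSZ}.

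In this paper we find conditions that are necessary as well as sufficient. Theorem \ref{T1} needs no rate of convergence for the mean semigroup and covers every measurable test function. It is a branching analogue of the Kipnis--Varadhan theorem \cite{KV}. Theorem \ref{T2} is its counterpart in the critical case. Theorem \ref{T3} and Corollary \ref{C} determine the Gaussian and stable domains of attraction in a setting which contains that of \cite{RSZ}. To our knowledge, the converse statements are new, and so are the stable limits for general motions and spatially dependent branching.

We use several ideas from earlier work. The decomposition into increments over unit time intervals is that of \cite{MM}. Random characteristics come from the theory of Crump--Mode--Jagers processes, as in \cite{IKM}. Lemma \ref{cond} is a form of the principle of conditioning \cite{J}.

\subsection{Branching Markov process}

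Let $E$ be a Polish space. At time $t$ there is a finite set $\cL_t$ of particles, with positions $z_u(t)\in E$, and $X_t=\sum_{u\in\cL_t}\delta_{z_u(t)}$. We write $\P_x$ for the law, and the expectation, when the process starts from one particle at $z_0=x$. For a measure $m$, put $\P_m=\int m(dx)\P_x$. We assume the branching property: given the past $\cF_t$, the families descending from the particles $u\in\cL_t$ are independent, with laws $\P_{z_u(t)}$. If $\zeta$ is a functional of the process, $\zeta^u$ is its value on the family of $u$.

We call $X$ \emph{local} if it is built as in \cite{RSZ}. Particles then follow a Hunt process $\xi$, and a particle at $x$ is replaced, at a finite rate $\beta(x)$, by $n$ particles at $x$ with probability $p_n(x)$. No symmetry, boundedness or moment condition is part of this definition.

Let $T_th(x)=\P_x\ip h{X_t}$. Our standing assumptions are the following.
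\begin{description}
\item[(H1)] There are $\lambda>0$, $\phi:E\to(0,\infty)$ and a $\sigma$-finite measure $\nu$ with $T_t\phi=e^{\lambda t}\phi$, $\nu T_t=e^{\lambda t}\nu$ and $\nu(\phi)=1$.
\item[(H2)] With $\pi=\phi\nu$ and $Q_th=e^{-\lambda t}T_t(\phi h)/\phi$, we have $\sup_{|h|\le1}\|Q_th-\pi(h)\|_{L^1(\pi)}\to0$.
\item[(H3)] The limit $W$ of the martingale $W_t=e^{-\lambda t}\ip\phi{X_t}$ satisfies $\P_\nu W=1$.
\end{description}
Condition (H2) holds whenever the Markov semigroup $Q_t$ converges to $\pi$ in total variation, however slowly. A law $\P$ of $X$, with a possibly random finite initial configuration, is \emph{admissible} if
$$
o_r:=\sup\{\P(X_r(B)>0):\nu(B)=0\}\to0,\qquad r\to\infty .
$$
If $T_t(x,\cdot)\ll\nu$ for all $x$ and $t>0$, every initial configuration is admissible.

A \emph{characteristic} is any real measurable functional $\chi$ of the process started from one particle. Put
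$$
Y_t=\sum_{u\in\cL_t}\chi^u,\qquad f_t(x)=\P_xY_t,\qquad v(t)=e^{-\lambda t}\int_E\Var_x(Y_t)\,\nu(dx).
$$
The variance is $\infty$ if $Y_t\notin L^2(\P_x)$, and $f_t(x)=0$ if $Y_t\notin L^1(\P_x)$. The choice $\chi=f(z_0)$ gives $Y_t=\ip f{X_t}$. Subtracting a martingale limit from $\chi$ gives the randomly centred functionals of the large branching rate case. Conditioning on $\cF_r$ shows that $v$ is nondecreasing, and that if $v(s)<\infty$ then
\begin{equation}\label{vinc}
v(s+r)-v(s)=e^{-\lambda(s+r)}\int_E\Var_x\ip{f_s}{X_r}\,\nu(dx).
\end{equation}
We set $\sigma^2=\lim_{t\to\infty}v(t)\in[0,\infty]$.

\subsection{Symmetric processes with compact semigroup}\label{sub:C}

For general normalizations we use the following assumption.
\begin{description}
\item[(C)] $X$ is local, and $\xi$ is symmetric with respect to a $\sigma$-finite measure $\mu$ of full support on a locally compact space $E$. For each $t>0$, $\xi_t$ has a continuous strictly positive density whose integral over the diagonal is finite. The rate $\beta$ is bounded, and $\sup_x\sum_nn^{1+\eps}p_n(x)<\infty$ for some $\eps>0$. The top eigenvalue $\lambda$ of the generator of $T_t$ is positive.
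\end{description}
This is the setting of \cite{RSZ}, without their condition (b) and without second moments. Put
$$
\alpha=\beta\sum_n(n-1)p_n,\qquad A=\beta\sum_nn(n-1)p_n\in[0,\infty].
$$
As in \cite[Section 1.2]{RSZ}, $T_t$ is the Feynman--Kac semigroup of $\xi$ with the bounded potential $\alpha$. It is compact on $L^2(\mu)$, and $\lambda$ is simple with a strictly positive normalized eigenfunction $\phi$. We will see that (H1)--(H3) hold with $\nu=\phi\mu$. ``Eigenvalue'' always refers to the generator.

Fix $f\in L^2(\mu)\cap L^p(\mu)$, where $2<p<\infty$, and a threshold $\lambda_*\in[\lambda/2,\lambda)$. Let $f_+$ be the projection of $f$ on the eigenspaces with eigenvalue greater than $\lambda_*$, and let $f_-=f-f_+$. Let $\kappa$ be the largest eigenvalue present in $f_-$, and let $f^*$ be the corresponding component of $f_-$. If $f_-=0$, put $e^{\kappa t}=0$. Since $f_+$ is a finite sum of eigenfunctions, we may define
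$$
F_s=T_sf_-\quad(s>0),\qquad F_s=-T_sf_+\quad(s<0).
$$
With $c_n=\sqrt{n(n-1)}$, define a measure on $\R\setminus\{0\}$ by
\begin{equation}\label{Lam}
\Lambda(B)=\int_\R e^{-\lambda s}\,\nu\Big(\beta\sum_{n\ge2}p_n1_B(c_nF_s)\Big)\,ds .
\end{equation}
Thus $\int y^2\Lambda(dy)=\int_\R e^{-\lambda s}\nu(AF_s^2)\,ds$. To construct the centring we assume
\begin{equation}\label{S}
\int(y^2\wedge|y|^q)\,\Lambda(dy)<\infty\quad\mbox{for some }q>1 .
\end{equation}
By \eqref{hold} and \eqref{decay} below, \eqref{S} is automatic if $f_+=0$. It also holds if, for some $r\in(1,2]$, $\sum_nn^rp_n$ is bounded and the eigenvalues present in $f_+$ exceed $\lambda/r$. Lemma \ref{Hlim} shows that $H=\lim_m\ip{T_{-m}f_+}{X_m}$ exists. Under (C) we always take $\chi=f(z_0)-H$, so that
$$
Y_t=\ip f{X_t}-\lim_{m\to\infty}\ip{T_{-m}f_+}{X_{t+m}} .
$$
For $\lambda_*=\lambda/2$ this is the centred functional of \cite{RSZ}.

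\subsection{Main results}

Throughout, $N$ is a standard normal variable independent of $W$.

\subsubsection{The normalization $e^{\lambda t/2}$}

\begin{thrm}\label{T1}
Assume {\rm(H1)--(H3)}. Let $\P$ be admissible and let $\chi$ be any characteristic.
\begin{enumerate}
\item[(1)] If $\sigma^2=\infty$, then $\P(|Y_t-m_t|\le Ke^{\lambda t/2},\,W>0)\to0$ for every $K$ and all constants $m_t$.
\item[(2)] If $\sigma^2<\infty$ and $e^{-\lambda t/2}f_t\to0$ in $\pi$-probability, then
\begin{equation}\label{clt}
(W_t,\ e^{-\lambda t/2}Y_t)\tod(W,\ \sigma\sqrt W N).
\end{equation}
\item[(3)] If $X$ is local, the second hypothesis of (2) follows from the first.
\end{enumerate}
In particular, if $X$ is local and $\P(W>0)>0$, then tightness of $e^{-\lambda t/2}Y_t$ as $t\to\infty$, the convergence \eqref{clt}, and $\sigma^2<\infty$ are equivalent.
\end{thrm}

Conditionally on $\{W>0\}$, \eqref{clt} says that $Y_t/\ip\phi{X_t}^{1/2}$ is asymptotically ${\cal N}(0,\sigma^2)$ and independent of $W$. This is the form used in \cite{RSZ}.

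\begin{remark}\rm
Part (3) fails for non-local branching. Let particles on $\R$ move by $\dot x=cx$, where $1/2<c<1$. At rate $1$, replace a particle at $x$ by two particles at $x/2\pm G$, with $G$ standard normal. Then (H1)--(H3) hold with $\lambda=1$ and $\phi=1$, since $|x|$ is a Lyapunov function for $Q_t$. The sum of the positions equals $z_0e^{ct}$. It has $\sigma^2=0$, yet it is of larger order than $e^{t/2}$.
\end{remark}

\subsubsection{The critical branching rate case}

Suppose that $v$ is finite. Define
$$
\Delta_0=\chi-f_0(z_0),\qquad \Delta_j=e^{-\lambda j/2}\big(\ip{f_{j-1}}{X_1}-f_j(z_0)\big),\quad j\ge1,
$$
and $d_j=\P_\nu\Delta_j^2$. By \eqref{vinc}, $v(n)=\sum_{j\le n}d_j$.

\begin{thrm}\label{T2}
Assume {\rm(H1)--(H3)} and let $\P$ be admissible. Suppose that $0<v(t)<\infty$ for large $t$, that $v(t+1)/v(t)\to1$, and that
\begin{equation}\label{U}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{v(n)}\sum_{j=0}^n\P_\nu\big[\Delta_j^2;\ \Delta_j^2>Kd_j\phi(z_0)\big]=0 .
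\end{equation}
Put $a_t=(e^{\lambda t}v(t))^{1/2}$. Suppose that $X$ is local, or that $f_t/a_t\to0$ in $\pi$-probability. Then $(W_t,Y_t/a_t)\tod(W,\sqrt WN)$.
\end{thrm}

Condition \eqref{U} holds if $\Delta_j=\Delta_j'+\Delta_j''$, where the $\Delta'_j$ lie in one finite dimensional subspace of $L^2(\P_\nu)$ and $\sum_{j\le n}\P_\nu(\Delta_j'')^2=o(v(n))$. Indeed, the indices with $\P_\nu(\Delta''_j)^2>d_j$ are negligible, and for the others $\Delta_j'/\sqrt{d_j}$ stays in a compact set. This is the situation produced by finitely many critical eigenvalues, real or complex, with or without Jordan blocks.

\subsubsection{General normalizations}

Let $\ell(y)=e^{iy}-1-iy$. Under (C), let $Z$ be the centred L\'evy process with characteristic exponent $\int\ell(\theta y)\Lambda(dy)$.

\begin{thrm}\label{T3}
Assume {\rm(C)} and \eqref{S}.
\begin{enumerate}
\item[(1)] If $\int y^2\Lambda(dy)<\infty$, then \eqref{clt} holds for every initial configuration, with
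$$\sigma^2=\nu(f_-^2)-\nu(f_+^2)+\int y^2\Lambda(dy).$$
\item[(2)] Suppose $\int y^2\Lambda(dy)=\infty$, and let $a_t>0$ satisfy $e^{\kappa t}/a_t\to0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(W_t,Y_t/a_t)$ converges in law under every $\P_x$, and $Y_t/a_t$ does not tend to $0$ in $\P_x$-probability for some $x$.
\item[(b)] $Z(e^{\lambda t})/a_t$ converges in law to a variable $S$ which is not a.s.\ zero.
\end{enumerate}
In this case $S$ is strictly stable with an index $\gamma\in(1,2]$. For every initial configuration,
$$(W_t,\ Y_t/a_t)\tod(W,\ W^{1/\gamma}S),\qquad S\mbox{ independent of }W.$$
\end{enumerate}
\end{thrm}

The condition $e^{\kappa t}/a_t\to0$ says that the mean of $Y_t/a_t$ is negligible. For Gaussian limits it need not be assumed.

\begin{cor}\label{C}
Assume {\rm(C)} and \eqref{S}, with $\lambda_*=\lambda/2$ and $f\ne0$. There exist $a_t>0$ such that $(W_t,Y_t/a_t)\tod(W,\sqrt WN)$ under every $\P_x$ if and only if
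$$U(r)=1+\int_{|y|\le r}y^2\Lambda(dy)$$
is slowly varying at infinity. If $U$ is slowly varying and unbounded, one may take $a_t^2\sim e^{\lambda t}U(a_t)$.
\end{cor}

\subsubsection{Examples}

\begin{example}[Bounded second moments]\rm
Assume (C), with $A$ bounded and $\lambda_*=\lambda/2$. If $\kappa<\lambda/2$, Theorem \ref{T3}(1) applies. Suppose $\kappa=\lambda/2$, and put $\rho^2=\nu(A(f^*)^2)$ and $s_0=(2/\lambda)\log r$. Times $s<0$ in \eqref{Lam} contribute $O(1)$ to $U(r)$. So do times $s>s_0$, because $y^2\le r|y|$ for $|y|\le r$. On $[0,s_0]$ the integrand is bounded, and it tends to $\rho^2$ when $s$ and $s_0-s$ tend to infinity. Hence $U(r)\sim\rho^2s_0$ and $a_t^2\sim\rho^2te^{\lambda t}$. This recovers all four central limit theorems of \cite{RSZ}, without their condition (b) and with any $p>2$ in place of $4$.
\end{example}

\begin{example}[Stable limits]\rm
Assume (C) and let $\gamma\in(1,2)$. Suppose that $r^\gamma\sum_{n>r}p_n(x)$ is bounded in $(r,x)$ and tends to $c(x)$ as $r\to\infty$. Take $\lambda_*=\lambda/\gamma$. If $\kappa<\lambda/\gamma$, dominated convergence gives
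$$r^\gamma\Lambda(\pm y>r)\to C_\pm:=\int_\R e^{-\lambda s}\nu\big(\beta c\,(\pm F_s\vee0)^\gamma\big)\,ds,$$
and we take $a_t=e^{\lambda t/\gamma}$. If $\kappa=\lambda/\gamma$, splitting at $s_0=(\gamma/\lambda)\log r$ as above gives
$$s_0^{-1}r^\gamma\Lambda(\pm y>r)\to C_\pm:=\nu\big(\beta c\,(\pm f^*\vee0)^\gamma\big),$$
and we take $a_t=(te^{\lambda t})^{1/\gamma}$. In both cases, if $C_++C_->0$, Theorem \ref{T3}(2) applies, and the L\'evy measure of $S$ has tails $C_\pm r^{-\gamma}$.
\end{example}

\begin{example}[No spectral gap]\rm
Let $\xi$ be conservative and symmetric with respect to a probability measure $\mu$, with strictly positive densities. Let $\beta$ and $p_n$ be constant, with $\lambda=\alpha>0$ and $A<\infty$. Then (H1)--(H3) hold with $\phi=1$ and $\nu=\mu$; (H2) is Doob's theorem. Let $f\in L^2(\mu)$ have spectral measure $m_f$ for minus the generator of $\xi$. For $\chi=f(z_0)$, the second moment formula gives
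$$v(t)=\int(A-\lambda+2z)\int_0^te^{(\lambda-2z)s}ds\,m_f(dz),\qquad\mbox{where }A>\lambda.$$
So $\ip f{X_t}$ satisfies \eqref{clt} if and only if $m_f([0,\lambda/2])=0$ and $\int|2z-\lambda|^{-1}m_f(dz)<\infty$. If only the second condition holds, let $f_+$ be the spectral projection of $f$ on $[0,\lambda/2)$ and centre as in Section \ref{sub:C}. Then \eqref{clt} holds with
$$\sigma^2=\int\big(A|2z-\lambda|^{-1}+{\rm sgn}(2z-\lambda)\big)\,m_f(dz).$$
\end{example}

\begin{remark}\rm
When $\sigma^2=\infty$ and (C) fails, we have only the sufficient condition of Theorem \ref{T2}. Offspring laws without $1+\eps$ moments are outside Theorem \ref{T3}. We do not address the rates of \cite{CZ}, the functional convergence of \cite{DH}, or initial laws that are not admissible.
\end{remark}

\section{Preliminaries}

We write $\lesssim$ for an inequality up to a constant. Since $\P_\pi$ is a probability measure and $\P_\pi\ll\P_\nu$, convergence in $\P_\nu$-measure implies convergence in $\P_\pi$-probability. We often use $\P_\nu\ip h{X_t}=e^{\lambda t}\nu(h)$ and $W=e^{-\lambda r}\sum_{u\in\cL_r}W^u$.

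\subsection{General estimates}

In this subsection we assume (H1)--(H3).

\begin{lemma}\label{lln}
As $t\to\infty$, $\ \sup_{|h|\le\phi}\P_\nu|e^{-\lambda t}\ip h{X_t}-\nu(h)W|\to0$.
\end{lemma}

\begin{pf}
By (H3) and Scheff\'e's lemma, $W_t\to W$ in $L^1(\P_\nu)$. Fix $s$ and $b$. Put $\zeta=e^{-\lambda s}\ip h{X_s}$, so that $|\zeta|\le W_s$, and consider
$$e^{-\lambda(t+s)}\ip h{X_{t+s}}=e^{-\lambda t}\sum_{u\in\cL_t}\zeta^u.$$
Its conditional mean given $\cF_t$ differs from $\nu(h)W_t$ by at most $\|Q_s(h/\phi)-\nu(h)\|_{L^1(\pi)}$ in $L^1(\P_\nu)$.

Replacing $\zeta$ by $\zeta1_{\{W_s\le b\}}$ changes the sum, and its conditional mean, by at most $\P_\nu[W_s;W_s>b]$ in $L^1(\P_\nu)$. The truncated sum has conditional variance at most $be^{-\lambda t}W_t$. Its $L^1(\P_\nu)$-distance from its conditional mean is therefore at most $\P_\nu[2W_t\wedge(be^{-\lambda t}W_t)^{1/2}]$. The integrand is $2$-Lipschitz in $W_t$, so we may replace $W_t$ by $W$, and dominated convergence shows that the bound tends to $0$. Let $t$, then $b$, then $s$ tend to infinity.
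\end{pf}

\begin{lemma}\label{start}
Let $\P$ be admissible.
\begin{enumerate}
\item[(1)] If $|h|\lesssim\phi$, then $e^{-\lambda t}\ip h{X_t}\to\nu(h)W$ in $\P$-probability.
\item[(2)] Let $t_k\to\infty$, $\theta_k\in\R$ and $\Re c\le0$. Suppose that for all $r\ge0$ and $\eta\in\R$,
$$\P_x\exp(i\eta W+i\theta_kY_{t_k-r})\to\P_x\exp((i\eta+e^{-\lambda r}c)W)$$
in $\pi$-probability, as functions of $x$. Then $\P\exp(i\eta W+i\theta_kY_{t_k})\to\P\exp((i\eta+c)W)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Fix $r$. Outside some $\nu$-null set, the finite measure $B\mapsto\P[2^{-X_r(E)}X_r(B)]$ is absolutely continuous with respect to $\pi$. Hence, if $0\le h_k\to0$ in $\pi$-probability, then $\limsup_k\P[1\wedge\ip{h_k}{X_r}]\le o_r$.

Now condition on $\cF_r$. In (1) we obtain a sum over $\cL_r$, to whose terms Lemma \ref{lln} applies. In (2) we obtain two products over $\cL_r$ of numbers of modulus at most $1$. In each case the error is bounded by a multiple of $1\wedge\ip{h_k}{X_r}$, with $h_k$ as above. Let $r\to\infty$.
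\end{pf}

\begin{lemma}\label{cond}
For each $t$, let $s_l=r+l$ for $0\le l\le m$, where $m=m(t)$ and $r=r(t)\to\infty$. Let $\zeta_l$ be real functionals, depending on $t$, which for $l<m$ involve only the time interval $[0,1]$. Put $\Sigma=\sum_l\sum_{u\in\cL_{s_l}}\zeta_l^u$ and $k_l(x)=\P_xe^{i\zeta_l}-1$. Let $c_t$ be bounded, with $\Re c_t\le0$. Suppose that, in $\P_\pi$-probability,
\begin{equation}\label{AB}
\sum_l\ip{k_l}{X_{s_l}}-c_tW\to0,\qquad\sum_l\ip{|k_l|^2}{X_{s_l}}\to0 .
\end{equation}
Then $\P_xe^{i\eta W+i\Sigma}-\P_xe^{(i\eta+c_t)W}\to0$ in $L^1(\pi)$ for every $\eta\in\R$.
\end{lemma}

\begin{pf}
Work under $\P_\pi$. Put $\Sigma_l=\sum_{u\in\cL_{s_l}}\zeta_l^u$ and
$$\vartheta_l=\P_\pi[e^{i\Sigma_l}|\cF_{s_l}]=\prod_{u\in\cL_{s_l}}(1+k_l(z_u(s_l))).$$
Let $\Theta=\prod_l\vartheta_l$ and $V=e^{c_tW_r}$. Taking logarithms and using \eqref{AB}, we get $\Theta-V\to0$ in probability.

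For $\delta\in(0,1)$, let $M$ be the product of $e^{i\Sigma_l}/\vartheta_l$ over those $l$ for which $|\vartheta_0\cdots\vartheta_l|\ge\delta$. This event belongs to $\cF_{s_l}$. Hence $\P_\pi[M|\cF_r]=1$, and also $|M|\le1/\delta$. On $\{|\Theta|\ge\delta\}$ we have $M=e^{i\Sigma}/\Theta$. On the complement, $|MV|\le1+|\Theta-V|/\delta$. Therefore
$$|e^{i\Sigma}-MV|\le\delta^{-1}|\Theta-V|+2\cdot1_{\{|\Theta|<\delta\}}.$$
Since $c_t$ is bounded and $W$ is finite, $\limsup_t\P_\pi(|\Theta|<\delta)\to0$ as $\delta\to0$. Thus $\P_\pi[e^{i\Sigma}|\cF_r]-V\to0$ in $L^1$. Multiply by $e^{i\eta W_r}$, condition on $z_0$, and use $W_r\to W$.
\end{pf}

\begin{lemma}\label{local}
Let $X$ be local. For $\nu$-a.e.\ $x$ there are an integer $R$ and $C<\infty$ such that, for every $\chi$ and every $t\ge R$ with $Y_t\in L^2(\P_x)$,
\begin{equation}\label{loc}
f_t(x)^2\le C\,\Var_x\ip{f_{t-R}}{X_R}.
\end{equation}
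Consequently, if $v$ is finite and $e^{\lambda t}(v(t)-v(t-R))/a_t^2\to0$ for every $R$, then $f_t/a_t\to0$ in $\pi$-probability.
\end{lemma}

\begin{pf}
We may assume $p_1=0$, after changing $\beta$. Let $\tau$ be the first branching time and $n$ the number of offspring at that time. For $\nu$-a.e.\ $x$ we have $\P_x(\tau<\infty)>0$. Otherwise $X_t(E)\le1$, and Lemma \ref{lln} with $h=\phi\wedge1$ gives $W=0$, contrary to (H3). Choose $R$ and $L$ so that $B=\{\tau\le R,\ \beta(\xi_\tau)\le L,\ n\le L\}$ has positive probability.

Let $V$ be the variance in \eqref{loc}. The martingale $\P_x[Y_t|\cF_r]$ has mean $f_t(x)$, and its variance is at most $V$ at stopping times bounded by $R$. It equals $f_{t-r}(\xi_r)$ for $r<\tau$, and $nf_{t-\tau}(\xi_\tau)$ at $\tau$. Hence
$$\P_x[(nf_{t-\tau}(\xi_\tau)-f_t(x))^2;B]\le V.$$
Since $\tau$ occurs at rate $\beta(\xi_r)$, we also have
$$\P_x[(f_{t-\tau}(\xi_\tau)-f_t(x))^2;B]\le L\int_0^R\P_x[(f_{t-r}(\xi_r)-f_t(x))^2;r<\tau]\,dr\le LRV.$$
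On $B$, because $|n-1|\ge1$,
$$|f_t(x)|\le L|f_t(x)-f_{t-\tau}(\xi_\tau)|+|nf_{t-\tau}(\xi_\tau)-f_t(x)|.$$
Thus $f_t(x)^2\P_x(B)\le2(L^3R+1)V$. The last assertion follows from \eqref{vinc}.
\end{pf}

\subsection{Estimates on the semigroup under (C)}

In the rest of Section 2 we assume (C). We decrease $\eps$ so that $\eps\le1$ and $2+\eps<p$. Norms $\|\cdot\|_r$ refer to $\mu$, and $\|g\|_*=\|g\|_2+\|g\|_p$.

If a symmetric sub-Markov semigroup is compact on $L^2$, then its eigenfunctions lie in $L^r$ for all $1<r<\infty$; see \cite[Section 1.6]{D}. This applies to $e^{-\|\alpha\|_\infty t}T_t$. In particular $\phi\in L^r(\mu)$ for all such $r$, and H\"older's inequality gives
\begin{equation}\label{hold}
\nu(|g|^r)\lesssim\|g\|_*^r,\qquad1\le r\le2+\eps .
\end{equation}
Also, the projection $\Pi$ on finitely many top eigenspaces is bounded on each $L^r$. Interpolate $T_s(I-\Pi)$ between $L^2$ and an $L^{r_1}$ with $r_1$ farther from $2$ than $r$. If $\Pi$ includes enough eigenspaces, the norm on $L^r$ then decays at any prescribed exponential rate. Hence
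\begin{equation}\label{decay}
\|F_s\|_*\lesssim e^{\kappa s}\quad(s>0),\qquad\|F_s\|_*\lesssim e^{\kappa's}\quad(s<0),
\end{equation}
where $\kappa'>\lambda/2$ is the smallest eigenvalue present in $f_+$. Moreover $e^{-\kappa s}F_s\to f^*$ in $\|\cdot\|_*$ as $s\to\infty$.

The same argument applies to $Q_t$, which is Markov and compact on $L^2(\pi)$. It gives a $\delta>0$, \emph{independent of} $r\in(1,\infty)$, such that
\begin{equation}\label{gap}
\|Q_sh-\pi(h)\|_{L^r(\pi)}\le C_re^{-\delta s}\|h\|_{L^r(\pi)} .
\end{equation}
In particular (H2) holds.

\subsection{Estimates on moments and characteristic functions under (C)}

Put $\Phi(y)=y^2\wedge|y|$ and, suppressing the variable $x$,
$$G(z)=\beta\sum_np_n\big(z^n-1-n(z-1)\big),\qquad B(y)=\beta\sum_np_n\ell(c_ny).$$
For real $g$, let $\omega_s(x)=\P_xe^{i\ip g{X_s}}$. The equation obtained by conditioning on the first branching time, rewritten with the Feynman--Kac formula, is
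\begin{equation}\label{eq}
\omega_s-1=T_s(e^{ig}-1)+\int_0^sT_{s-r}G(\omega_r)\,dr .
\end{equation}
Uniformly in $x$, for $|z|,|z'|\le1$ and $y\in\R$,
\begin{gather}
|G(z)-G(z')|\lesssim(|z-1|+|z'-1|)^\eps|z-z'|,\label{G1}\\
|G(e^{iy})|\lesssim\beta\sum_np_n\Phi(c_ny),\qquad|G(e^{iy})-B(y)|\lesssim|y|^{2+\eps}.\label{G2}
\end{gather}
Indeed, \eqref{G1} follows from $|z^{n-1}-1|\le2(n|z-1|)^\eps$. The $n$-th term of $G(e^{iy})$ is $\ell(ny)-n\ell(y)$, whose modulus is at most $c_n^2y^2\wedge2n|y|$. Since $0\le n-c_n\le1$, this term differs from $\ell(c_ny)$ by $O(ny^2)$ if $n|y|>1$. If $n|y|\le1$, the quadratic terms cancel and the difference is $O(n^2|y|^3)$. Both bounds are $O(n^{1+\eps}|y|^{2+\eps})$.

Fix $q\in(1,1+\eps)$ so close to $1$ that $q\kappa<\lambda$ and \eqref{S} holds. We use the von Bahr--Esseen inequality \cite{BE}: for independent centred real variables, $\mathbb E|\sum\zeta_l|^q\le2\sum\mathbb E|\zeta_l|^q$.

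\begin{lemma}\label{mom}
We have $\P_x|\ip g{X_s}|^q\le Ce^{Cs}T_s|g|^q(x)$ and $\P_\nu|W-W_s|^q\lesssim e^{-\lambda(q-1)s}$. In particular {\rm(H3)} holds.
\end{lemma}

\begin{pf}
Apply \eqref{eq} to $\theta g$. By \eqref{G1}, $|G(\omega_r)|\lesssim(1\wedge\theta T_r|g|)^{1+\eps}$. Take real parts and integrate against $\theta^{-1-q}d\theta$ on $(0,\infty)$. This gives
$$\P_x|\ip g{X_s}|^q\lesssim T_s|g|^q(x)+\int_0^sT_{s-r}(T_r|g|)^q(x)\,dr.$$
Jensen's inequality and $T_r1\le e^{Cr}$ give the first bound. Hence $\P_\nu W_1^q<\infty$. The von Bahr--Esseen inequality gives $\P_\nu|W_{s+1}-W_s|^q\lesssim e^{-\lambda qs}e^{\lambda s}$. Now sum the increments.
\end{pf}

Put $\eps_1=\eps^2/(2+2\eps)$.

\begin{lemma}\label{rate}
Let $s\ge1$, and let $k$ be a complex function with
$$\nu(|k|)\lesssim e^{-\lambda s},\qquad\nu(|k|^{1+\eps})\lesssim e^{-\lambda(1+\eps_1)s},\qquad\|k\|_2\lesssim1.$$
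Then $\ip k{X_s}-e^{\lambda s}\nu(k)W$ is the sum of two variables whose norms in $L^1(\P_\nu)$ and $L^q(\P_\nu)$, respectively, are $O(e^{-\delta's})$. Here $\delta'>0$ does not depend on $k$ or $s$.
\end{lemma}

\begin{pf}
Write $s=s'+l$ with $l=cs$, where $c\in(0,1)$ is small. The variable in question equals
$$\big[\ip k{X_s}-\ip{T_lk}{X_{s'}}\big]+e^{\lambda s}\nu(k)(W_{s'}-W)+\ip{T_lk-e^{\lambda l}\nu(k)\phi}{X_{s'}}.$$
By H\"older's inequality, $\nu(|k|^q)\lesssim e^{-\lambda s-\eps_2s}$ for some $\eps_2>0$. By the von Bahr--Esseen inequality and Lemma \ref{mom}, the $q$-th moment of the first term is $\lesssim e^{Cl}e^{\lambda s}\nu(|k|^q)\lesssim e^{(Cc-\eps_2)s}$. Fix $c<\eps_2/C$. Lemma \ref{mom} also handles the second term.

Finally, $k/\phi$ has norm $\nu(|k|)$ in $L^1(\pi)$ and norm $\|k\|_2$ in $L^2(\pi)$. So its norm in $L^r(\pi)$, $1<r<2$, is $\lesssim e^{-\lambda s(2/r-1)}$. By \eqref{gap}, the third term has $L^1(\P_\nu)$-norm $\lesssim\exp\{-\delta cs+2\lambda(1-1/r)s\}$. Take $r$ close to $1$.
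\end{pf}

\begin{lemma}\label{unit}
Let $g$ be real with $\|g\|_*<\infty$, and write $g_s=T_sg$. Put
$$k(x)=\P_xe^{i(\ip g{X_1}-g_1(x))}-1,\qquad{\cal E}(g)=\|g\|_*^2+\int_0^1\nu\Big(\beta\sum_np_n\Phi(c_ng_s)\Big)ds .$$
Then $\nu(|k|)\lesssim{\cal E}(g)$ and $\|k\|_2\lesssim\|g\|_*$. If ${\cal E}(g)\lesssim\varrho\le1$, then also $\nu(|k|^{1+\eps})\lesssim\varrho^{1+\eps_1}$ and
\begin{equation}\label{nuk}
\nu(k)=-\tfrac12\big(e^\lambda\nu(g^2)-\nu(g_1^2)\big)+\int_0^1e^{\lambda(1-s)}\nu(B(g_s))\,ds+O(\varrho^{1+\eps_1}).
\end{equation}
\end{lemma}

\begin{pf}
Let $w_s=\omega_s-e^{ig_s}$ and $\bar g_s=T_s|g|$ for $s\le1$. Then $k=e^{-ig_1}w_1$. Both $|\omega_s-1|$ and $|e^{ig_s}-1|$ are at most $\bar g_s$, so $|w_s|\le2\bar g_s$. This bounds $\|k\|_2$. By \eqref{eq},
\begin{equation}\label{w}
w_s=T_s\ell(g)-\ell(g_s)+\int_0^sT_{s-r}G(\omega_r)\,dr .
\end{equation}
By \eqref{G1}, $|G(\omega_r)|\le|G(e^{ig_r})|+C|w_r|$. Integrate \eqref{w} against $\nu$, and use \eqref{hold}, \eqref{G2} and Gronwall's lemma. We get $\nu(|w_s|)\lesssim{\cal E}(g)$.

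Now suppose ${\cal E}(g)\lesssim\varrho$. By \eqref{hold}, $\nu(\bar g_s^{2+\eps})\lesssim\varrho^{1+\eps/2}$. H\"older's inequality gives
$$\nu(\bar g_s^\eps|w_s|)\le\nu(|w_s|)^{\frac1{1+\eps}}\,\nu(\bar g_s^{1+\eps}|w_s|)^{\frac\eps{1+\eps}}\lesssim\varrho^{1+\eps_1}.$$
Each of $|k|^{1+\eps}$, $|k-w_1|$ and $|G(\omega_s)-G(e^{ig_s})|$ is $\lesssim\bar g_s^\eps|w_s|$, with $s=1$ for the first two. To obtain \eqref{nuk}, integrate \eqref{w} at $s=1$, and use \eqref{G2} and $\ell(y)=-y^2/2+O(|y|^{2+\eps})$.
\end{pf}

For $j\in\mathbb Z$, put
$$D_j=\ip{F_{j-1}}{X_1}-T_1F_{j-1}(z_0),\qquad\mbox{where }F_0:=f_-.$$

\begin{lemma}\label{Hlim}
Under \eqref{S}, $\ip{T_{-m}f_+}{X_m}$ converges as $m\to\infty$ through the integers, $\P_x$-a.s.\ and in $L^1(\P_x)$, for $\nu$-a.e.\ $x$. In particular $f_t=T_tf_-$ a.e.
\end{lemma}

\begin{pf}
We have
$$\Phi(y)\lesssim\int_0^1(1-\cos\theta y)\,\theta^{-2}d\theta,\qquad\int_0^1\Phi(\theta y)\,\theta^{-2}d\theta\lesssim y^2\wedge|y|^q.$$
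Apply the first bound of Lemma \ref{unit} to $g=\theta F_{j-1}$, and use \eqref{decay} and \eqref{S}. This gives $\sum_{j\le0}e^{-\lambda j}\P_\nu\Phi(D_j)<\infty$. Also
$$f_+(z_0)-\ip{T_{-m}f_+}{X_m}=\sum_{-m<j\le0}\ \sum_{u\in\cL_{-j}}D_j^u.$$
Split $D_j$ according to whether $|D_j|\le1$, and centre both parts. The right side becomes an $L^2(\P_\nu)$-bounded martingale plus a series that converges absolutely in $L^1(\P_\nu)$.
\end{pf}

For $t>0$, $X_t$ avoids any given $\nu$-null set a.s. So the limit defining $Y_t$ exists a.s.\ for every initial configuration.

\section{Proofs of the Main Results}

\subsection{The critical branching rate case}

\begin{pf}[Proof of Theorem \ref{T2}]
By Lemma \ref{local}, $f_t/a_t\to0$ in $\pi$-probability in both cases. Also $a_{t-r}/a_t\to e^{-\lambda r/2}$ for fixed $r$. By Lemma \ref{start}(2), it is enough to show that, whenever $\theta_t\to\theta$,
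\begin{equation}\label{goal}
\P_x\exp\big(i\eta W+i\theta_t(Y_t-f_t(x))/a_t\big)\to\P_x\exp\big((i\eta-\theta^2/2)W\big)\quad\mbox{in $\pi$-probability}.
\end{equation}

Choose integers $n=n(t)\to\infty$ such that $r=t-n\to\infty$ and $v(n)/v(t)\to1$. Then
$$Y_t-f_t(z_0)=\big[\ip{f_n}{X_r}-f_t(z_0)\big]+\sum_{j=0}^n\sum_{u\in\cL_{t-j}}e^{\lambda j/2}\Delta_j^u .$$
By \eqref{vinc}, the bracket has second moment $e^{\lambda t}(v(t)-v(n))=o(a_t^2)$ under $\P_\nu$, so it is negligible. We apply Lemma \ref{cond} to the remaining sum. At time $t-j$ we use $\zeta_j=\theta_te^{\lambda j/2}\Delta_j/a_t$, and we put $k_j=\P_\cdot e^{i\zeta_j}-1$. Since $\zeta_j$ is centred,
\begin{equation}\label{tay}
|k_j+\tfrac12\P_\cdot\zeta_j^2|+|k_j|^2\lesssim\P_\cdot(\zeta_j^2\wedge|\zeta_j|^3).
\end{equation}

Let $e_n(K)$ be the expression under the limits in \eqref{U}. Split according to whether $\Delta_j^2\le Kd_j\phi(z_0)$, and use $d_j\le v(t)$ and $t-j\ge r$. This gives
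$$\P_\nu\sum_j\ip{\P_\cdot(\zeta_j^2\wedge|\zeta_j|^3)}{X_{t-j}}\lesssim e_n(K)+K\,\pi\big(1\wedge(K\phi e^{-\lambda r})^{1/2}\big).$$
Letting $t\to\infty$ and then $K\to\infty$, we see that the left side tends to $0$.

Next,
$$\sum_j\ip{\P_\cdot\zeta_j^2}{X_{t-j}}=\frac{\theta_t^2}{v(t)}\sum_je^{-\lambda(t-j)}\ip{\P_\cdot\Delta_j^2}{X_{t-j}} .$$
The truncated function $x\mapsto\P_x[\Delta_j^2;\Delta_j^2\le Kd_j\phi(x)]$ is bounded by $Kd_j\phi$, so Lemma \ref{lln} applies to it, uniformly in $j$. Hence the last display differs from $\theta^2W$ by $O(e_n(K))+K\cdot o(1)$ in $L^1(\P_\nu)$. Together with \eqref{tay}, this proves \eqref{AB} with $c_t=-\theta^2/2$, and \eqref{goal} follows.
\end{pf}

\subsection{The normalization $e^{\lambda t/2}$}

\begin{pf}[Proof of Theorem \ref{T1}]
Part (3) follows from Lemma \ref{local}.

For (2), suppose first that $0<\sigma^2<\infty$. Then $\sum_jd_j<\infty$, so \eqref{U} holds by dominated convergence, and Theorem \ref{T2} applies. If $\sigma^2=0$, then $Y_t=f_t(z_0)$ $\P_\nu$-a.e., and Lemma \ref{start}(2) applies with $c=0$.

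For (1), fix $M>0$ and choose $s$ with $v(s)>M$. Let $\widetilde Y$ be the difference of two independent copies of $Y_s$ under $\P_x$, and put
$$h(x)=\P_x[\widetilde Y^2;|\widetilde Y|\le L]\wedge L\phi(x).$$
As $L\to\infty$, $e^{-\lambda s}\nu(h)$ increases to $2v(s)$. Fix $L$ with $e^{-\lambda s}\nu(h)>M$. For $|\theta|L\le1$,
$$|\P_xe^{i\theta Y_s}|^2=\P_x\cos(\theta\widetilde Y)\le e^{-\theta^2h(x)/4}.$$
Put $V_t=e^{-\lambda t}\ip h{X_{t-s}}$. By the branching property, for $|\theta|\le1/K$ and large $t$,
$$\big|\P[\exp(i\theta e^{-\lambda t/2}Y_t)\,|\,\cF_{t-s}]\big|\le e^{-\theta^2V_t/8}.$$
Esseen's inequality \cite[Chapter 1]{P} states that every real variable $\zeta$ satisfies
$$\sup_m\P(|\zeta-m|\le K)\le CK\int_{-1/K}^{1/K}|\P e^{i\theta\zeta}|\,d\theta.$$
Applying it conditionally, we obtain
$$\P\big(|Y_t-m_t|\le Ke^{\lambda t/2}\,\big|\,\cF_{t-s}\big)\le C'KV_t^{-1/2}.$$
By Lemma \ref{start}(1), $V_t\to e^{-\lambda s}\nu(h)W\ge MW$ in probability. Intersecting with the $\cF_{t-s}$-measurable event $\{V_t>M\delta/2\}$ gives, for each $\delta>0$,
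$$\limsup_{t\to\infty}\P\big(|Y_t-m_t|\le Ke^{\lambda t/2},\ W>\delta\big)\le C'K(M\delta/2)^{-1/2}.$$
Let $M\to\infty$ and then $\delta\to0$.
\end{pf}

\subsection{General normalizations}

Assume (C) and \eqref{S}. Define
$$\Psi(\theta)=-\frac{\theta^2}2\big(\nu(f_-^2)-\nu(f_+^2)\big)+\int\ell(\theta y)\Lambda(dy),\qquad J(b)=b^{-2}+\int\Phi(y/b)\Lambda(dy).$$
For $\theta$ in a bounded set,
\begin{equation}\label{PsiJ}
|\Psi(\theta/b)|+|\partial_\theta[\Psi(\theta/b)]|\lesssim J(b).
\end{equation}
By \eqref{S}, $J(b)\lesssim b^{-q}$ for $b\ge1$. The following proposition is the main step.

\begin{prop}\label{transfer}
Let $(t,a)$ run through a sequence along which $t\to\infty$, $e^{\lambda t}J(a)$ is bounded, and $e^{\kappa t}/a\to0$. If $e^{\lambda t}\Psi(\theta/a)\to c$, then $\Re c\le0$, and for every initial configuration and every $\eta\in\R$,
$$\P\exp(i\eta W+i\theta Y_t/a)\to\P\exp((i\eta+c)W).$$
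\end{prop}

\begin{pf}
The hypotheses remain true when $t$ is shifted by a constant $-r_0$, with $c$ replaced by $e^{-\lambda r_0}c$. By Lemma \ref{start}(2), it suffices to prove convergence under $\P_x$, in $\pi$-probability.

Choose integers $n\ge1$ such that $r=t-n\to\infty$ so slowly that $e^{\lambda r}e^{\kappa n}/a\to0$. Telescoping gives
$$Y_t=\ip{F_n}{X_r}+\sum_{j=-m}^n\sum_{u\in\cL_{t-j}}D_j^u+R_{t,m},$$
where $R_{t,m}\to0$ a.s.\ as $m\to\infty$ with $t$ fixed. By \eqref{hold} and \eqref{decay}, $\P_\nu|\ip{F_n}{X_r}|/a\lesssim e^{\lambda r}e^{\kappa n}/a\to0$. We take $m=m(t)$ so large that $R_{t,m}/a\to0$ in $\P_\pi$-probability.

Put $k_j=\P_\cdot e^{i\theta D_j/a}-1$ and $\varrho_j=e^{-\lambda(t-j)}$. We claim that
$${\cal E}(\theta F_{j-1}/a)\lesssim\varrho_j\qquad\mbox{uniformly in }j\le n.$$
By \eqref{Lam}, the integral in ${\cal E}$ is $\lesssim e^{\lambda j}J(a)\lesssim\varrho_j$. For the norm we use \eqref{decay}. The bound on $J(a)$ implies $a\gtrsim e^{\lambda t/2}$, which suffices if $j\le0$ or $\kappa\le\lambda/2$. Otherwise $e^{\kappa j}/a\lesssim e^{-\kappa(t-j)}\le\varrho_j^{1/2}$. This proves the claim.

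By Lemma \ref{unit}, $k_j$ satisfies the hypotheses of Lemma \ref{rate} with $s=t-j$. The errors in that lemma are summable over $t-j\ge r$, and their sum tends to $0$. So the first condition in \eqref{AB} holds with
$$c_t=\sum_{j=-m}^ne^{\lambda(t-j)}\nu(k_j),\qquad\Re c_t\le0.$$
The second holds because $|k_j|\le2$, which gives $\P_\nu\sum_j\ip{|k_j|^2}{X_{t-j}}\lesssim\sum_j\varrho_j^{\eps_1}\to0$.

It remains to show that $c_t\to c$. Multiply \eqref{nuk} by $e^{\lambda(t-j)}$ and sum over all $j\le n$. The quadratic terms telescope, separately for $j\ge1$ and for $j\le0$, and $e^{-\lambda j}\nu(F_j^2)\to0$ as $j\to-\infty$. If $m(t)$ is large enough, we obtain
$$c_t=-\frac{\theta^2e^{\lambda t}}{2a^2}\big(\nu(f_-^2)-\nu(f_+^2)-e^{-\lambda n}\nu(F_n^2)\big)+e^{\lambda t}\int_{-\infty}^ne^{-\lambda s}\nu(B(\theta F_s/a))\,ds+o(1).$$
The term containing $F_n$ is $O(e^{\lambda r}(e^{\kappa n}/a)^2)$, which tends to $0$. Since $|B(y)|\lesssim|y|$ and $\kappa<\lambda$, extending the integral to $s>n$ costs $O(e^{\lambda r}e^{\kappa n}/a)$. Thus $c_t=e^{\lambda t}\Psi(\theta/a)+o(1)$, and Lemma \ref{cond} completes the proof.
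\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
(1) We first show that $\kappa<\lambda/2$. Suppose not. The generator of $\xi$ is nonpositive, so $0<\kappa\|f^*\|_2^2\le\int\alpha(f^*)^2d\mu$. Since $A>0$ wherever $\alpha>0$, we get $\nu(A(f^*)^2)>0$. By Fatou's lemma, $\liminf_{s\to\infty}e^{-2\kappa s}\nu(AF_s^2)>0$. This contradicts $\int y^2\Lambda(dy)<\infty$.

Hence Proposition \ref{transfer} applies with $a=e^{\lambda t/2}$. By dominated convergence, $e^{\lambda t}\Psi(\theta/a)\to-\tau^2\theta^2/2$, where $\tau^2$ is the expression stated in the theorem. So \eqref{clt} holds with $\tau$ in place of $\sigma$. Theorem \ref{T1} then shows that $\sigma^2=\tau^2$.

(2) The function $J$ is continuous and decreases strictly from $\infty$ to $0$. Define $b_t$ by $e^{\lambda t}J(b_t)=1$. Then $b_t=O(e^{\lambda t/q})$. Also $b^2J(b)\to\infty$, so $e^{\lambda t}/b_t^2\to0$. Assume either (a) or (b). Steps 1--3 show that $b_t/a_t$ is bounded for large $t$.

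\emph{Step 1: $a_{t+1}/a_t$ has a limit, which is at most $e^{\lambda/q}$.}
Suppose that $a_te^{-\lambda t/q}\to\infty$ along a sequence. Then $e^{\lambda t}J(a_t)\to0$ along it. By \eqref{PsiJ} and Proposition \ref{transfer}, both $Z(e^{\lambda t})/a_t$ and $Y_t/a_t$ would tend to $0$ along that sequence, which is excluded. Thus $a_t=O(e^{\lambda t/q})$.

Under (a), $Y_{t+1}/a_t=\sum_{u\in\cL_1}Y_t^u/a_t$ converges in law under $\P_x$. For a suitable $x$, $Y_{t+1}/a_{t+1}$ converges to a law other than $\delta_0$. Hence $a_{t+1}/a_t$ is bounded for large $t$ and has only one limit point. Under (b) the same argument applies to $Z(e^{\lambda(t+1)})$. The bound on $a_t$ forces the limit to be at most $e^{\lambda/q}$.

\emph{Step 2: if $1<M<e^\lambda$ and $b_t/a_t\to\infty$ along a sequence, then eventually $b_{t+1}>Mb_t$ along it.}
We first show that, along the sequence,
\begin{equation}\label{cos}
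e^{\lambda t}\int(1-\cos(\theta y/b_t))\,\Lambda(dy)\to0,\qquad\theta\in\R.
\end{equation}
Under (b) this follows from $Z(e^{\lambda t})/b_t\to0$. Under (a) we have $Y_t/b_t\to0$. By Proposition \ref{transfer}, every limit point $c$ of $e^{\lambda t}\Psi(\theta/b_t)$ then satisfies $\P_xe^{cW}=1$. So $\Re c=0$, which gives \eqref{cos}.

Integrating \eqref{cos} over $\theta\in[0,1]$, with the help of \eqref{PsiJ}, yields $e^{\lambda t}\int(1\wedge y^2/b_t^2)\Lambda(dy)\to0$. Since
$$0\le\Phi(z)-M\Phi(z/M)\le M(1\wedge z^2),$$
it follows that $e^{\lambda t}(J(b_t)-MJ(Mb_t))\to0$. Therefore $e^{\lambda(t+1)}J(Mb_t)\to e^\lambda/M>1$, which proves the assertion.

\emph{Step 3.}
Fix $M\in(e^{\lambda/q},e^\lambda)$. By Steps 1 and 2 there are $t_0$ and $R\ge1$ with the following property: if $t\ge t_0$ and $b_t/a_t\ge R$, then $b_{t+1}\ge Mb_t$ and $a_{t+1}\le Ma_t$. In that case $b_{t+1}/a_{t+1}\ge R$ again. By induction $b_{t+n}\ge M^nb_t$ for all $n$, which contradicts $b_t=O(e^{\lambda t/q})$. Hence $b_t<Ra_t$ for $t\ge t_0$. Consequently $e^{\lambda t}J(a_t)\le R^2$ and $e^{\lambda t}/a_t^2\to0$.

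\emph{Step 4.}
Put $\psi_t(\theta)=e^{\lambda t}\Psi(\theta/a_t)$. By Step 3, Proposition \ref{transfer} applies to $(t,a_t)$. Also $\psi_t$ differs by $o(1)$ from the characteristic exponent of $Z(e^{\lambda t})/a_t$.

Under (b), $\psi_t$ converges to the exponent $\psi$ of $S$, and the proposition gives (a).

Under (a), the functions $\psi_t$ are locally bounded and equicontinuous by \eqref{PsiJ}. Let $\psi$ and $\psi'$ be two subsequential limits. By the proposition,
$$\P_xe^{(i\eta+\psi(\theta))W}=\P_xe^{(i\eta+\psi'(\theta))W}\qquad\mbox{for all }\eta,\theta.$$
Uniqueness of Fourier transforms gives $e^{(\psi(\theta)-\psi'(\theta))w}=1$ for a fixed $w>0$ in the support of $W$. By continuity in $\theta$, $\psi=\psi'$. So $\psi_t$ converges to a continuous limit $\psi$, and $\psi\not\equiv0$ by (a). This is (b).

Finally, $S$ is a limit in law of $Z(u)$, rescaled without centring, as $u\to\infty$. Hence it is strictly stable, with an index $\gamma\le2$ such that $a_{t+1}/a_t\to e^{\lambda/\gamma}$; see \cite[Chapter XVII]{F}. Step 1 gives $\gamma\ge q>1$. The limit $\P\exp((i\eta+\psi(\theta))W)$ is the characteristic function of $(W,W^{1/\gamma}S)$.
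\end{pf}

\begin{pf}[Proof of Corollary \ref{C}]
We first check that $\sigma^2>0$. Suppose that $v\equiv0$. By \eqref{loc}, for a.e.\ $x$ we have $T_tf_-(x)=0$ for all large integers $t$. Since $e^{-\kappa t}T_tf_-\to f^*$, this forces $f_-=0$. Also $\Var_xH=0$ a.e., and $\ip{T_{-R}f_+}{X_R}=\P_x[H|\cF_R]$. Applying \eqref{loc} with $t=R$ to the characteristic $T_{-R}f_+(z_0)$ gives $f_+=0$. This contradicts $f\ne0$.

If $U$ is bounded, it is slowly varying, and Theorem \ref{T3}(1) gives the convergence with $a_t=\sigma e^{\lambda t/2}$.

Let $U$ be unbounded. By the classical criterion \cite[Section XVII.5]{F}, $Z(e^{\lambda t})/a_t\tod N$ for some $a_t$ if and only if $U$ is slowly varying, and then $a_t^2\sim e^{\lambda t}U(a_t)$. In that case $a_te^{-\lambda t/2}\to\infty$. Since $\kappa\le\lambda/2$, Theorem \ref{T3}(2) gives the stated convergence.

Conversely, suppose that the convergence holds for some $a_t$. If $\sigma^2=\infty$, Theorem \ref{T1}(1) gives $a_te^{-\lambda t/2}\to\infty$. If $\sigma^2<\infty$, parts (2) and (3) of that theorem give $a_t\sim\sigma e^{\lambda t/2}$ and $\kappa<\lambda/2$. In both cases $e^{\kappa t}/a_t\to0$. Theorem \ref{T3}(2) now yields $Z(e^{\lambda t})/a_t\tod N$, so $U$ is slowly varying.
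\end{pf}

\end{document}
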